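\documentclass[a4paper,11pt]{amsart}
\usepackage{amssymb}

\theoremstyle{plain}
\newtheorem{lem}{Lemma}[section]
\newtheorem{prop}[lem]{Proposition}
\newtheorem{cor}[lem]{Corollary}
\newtheorem{thm}[lem]{Theorem}
\theoremstyle{remark}
\newtheorem*{rem}{Remark}
\newtheorem*{eg}{Example}

\newcommand{\F}{\mathbb{F}}
\newcommand{\sym}{\mathfrak{S}}
\newcommand{\soc}{\operatorname{soc}}
\newcommand{\sgn}{\operatorname{sgn}}
\newcommand{\rl}{\operatorname{rl}}
\newcommand{\A}{\mathsf{A}}
\newcommand{\R}{\mathsf{R}}

\begin{document}

\title[Radical lengths and Martin's conjecture]{Radical lengths of Specht modules and\\ an application to Martin's conjecture}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\lambda$ be a $p$-regular and $p$-restricted partition of $p$-weight $w<p$. We prove that the radical length of the Specht module $S^\lambda$ exceeds the number of hook lengths of $\lambda$ divisible by $p$, if certain explicit rows and columns are left out of the count. We deduce that, in every block of weight $w<p$ of a symmetric group algebra, a proportion at least $1-4w/p$ of the indecomposable projective modules have radical length at least $2w+1$, the value predicted by Martin's conjecture. The proof needs no knowledge of decomposition numbers. The bound is attained whenever James's conjecture holds for the block.
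\end{abstract}

\maketitle

\section{Introduction}

Let $\F$ be a field of odd characteristic $p$. A block of a symmetric group algebra over $\F$ has Abelian defect groups exactly when its weight $w$ is less than $p$. Martin's conjecture predicts that every indecomposable projective module in such a block has radical length $2w+1$. This is known for $w\le2$ \cite{Scopes} and for Rouquier blocks \cite{CT2}. Tan \cite{Tan} proved it for $w=3$, building on his joint work with Martin. There is a companion statement for Specht modules: if $\lambda$ is $p$-regular and $p$-restricted, then $S^\lambda$ has radical length $w+1$ when $w=2$ \cite{CT1} and when $w=3<p$ \cite{Rosas}.

Tan's proof uses the parities of the $v$-decomposition numbers, the bipartiteness of the Ext-quiver, and the validity of James's conjecture in weight $3$. James's conjecture is false in general \cite{Williamson}, so this information is not available for arbitrary weight. We show here that the lower bound in Martin's conjecture can be obtained without it, in every weight, for an explicit family of modules.

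A partition $\lambda$ of weight $w$ has $w$ nodes whose hook lengths are divisible by $p$. Let $w^\circ(\lambda)$ be the number of these nodes $(j,k)$ for which
\[
\lambda_j-\lambda_{j+1}\le p-2\qquad\text{and}\qquad \lambda'_k-\lambda'_{k+1}\le p-2,
\]
where $\lambda'$ is the conjugate partition. Call $\lambda$ \emph{admissible} if $w^\circ(\lambda)=w$. Our first main result, Theorem \ref{T:Specht}, says that $S^\lambda$ has radical length at least $w^\circ(\lambda)+1$ whenever $\lambda$ is $p$-regular and $p$-restricted, and either $w<p$ or $\lambda$ has fewer than $p$ parts. Our second, Theorem \ref{T:proj}, says that for $w<p$ the projective cover of $D^\lambda$ has radical length at least $2w+1$ if $\lambda$ or its Mullineux image is admissible. In every block, whatever its core, this applies to a proportion at least $1-4w/p$ of the simple modules.

These results do not settle Martin's conjecture. We do not obtain the lower bound $2w+1$ for the remaining simple modules, and we obtain the matching upper bound only for blocks satisfying James's conjecture.

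The use of a chain of homomorphisms to bound a radical length from below goes back at least to Andersen and Kaneda's work on Frobenius kernels \cite{AK}. Our homomorphisms are one-node Carter--Payne homomorphisms, constructed from a Jucys--Murphy element as by Ellers and Murray \cite{EM}. As in \cite{Tan}, we compare blocks through restriction and induction. The difference is that we follow a single Specht module and allow the weight to drop, each unit of weight being exchanged for one socle layer. The hypothesis $w<p$ is what allows these steps to be continued down to weight zero.

The paper is organised as follows. The rest of this section fixes our conventions. In Section \ref{S:Specht} we recall the branching rules, and prove Theorem \ref{T:Specht} assuming Proposition \ref{P:step}. That proposition is proved in Section \ref{S:hom}. Section \ref{S:proj} contains the application to projective modules.

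\subsection{Notation}

All modules are finite-dimensional. We write $\rl(M)$ for the radical length of $M$, and $\soc^jM$ for the terms of its socle series, with $\soc^0M=0$. If $\soc^gM\ne M$, then $\rl(M/\soc^gM)=\rl(M)-g$. A homomorphism $M\to N$ which kills $\soc M$ maps $\soc^{j+1}M$ into $\soc^jN$ for all $j$.

\subsection{Partitions}

We display a partition $\lambda$ by placing beads at the integers $\lambda_j-j$ for $j\ge1$. The other integers are vacancies. The words `above' and `below' refer to the usual order on $\mathbb Z$, and the runners are the residue classes modulo $p$. The display of $\lambda'$ is obtained by applying $x\mapsto-1-x$ and exchanging beads with vacancies.

By a \emph{hook} we mean a pair $(y,x)$, where $y$ is a vacancy and $x>y$ is a bead on the same runner. The hooks correspond to the nodes $(j,k)$ with hook length divisible by $p$, via $x=\lambda_j-j$ and $y=k-1-\lambda'_k$. Their number is the weight $w(\lambda)$.

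A bead $x$ is \emph{exposed} if $x-1,\dots,x-p+1$ are vacancies. A vacancy $y$ is \emph{covered} if $y+1,\dots,y+p-1$ are beads. A hook $(y,x)$ is \emph{ordinary} if $x$ is not exposed and $y$ is not covered. Thus $w^\circ(\lambda)$ is the number of ordinary hooks, and $w^\circ(\lambda')=w^\circ(\lambda)$.

The partition $\lambda$ is $p$-restricted if no $p$ consecutive vacancies lie below a bead. Equivalently, it has no hook $(x-p,x)$ with $x$ exposed. It is $p$-regular if $\lambda'$ is $p$-restricted. In particular, admissible partitions are $p$-regular and $p$-restricted.

A runner is \emph{flush} if it carries no hook. Its lowest vacancy is then called its \emph{threshold}.

Fix an integer $i$. We call the runners of $i-1$ and $i$ the left and right runners, and the pair of positions $\{i-1+kp,\,i+kp\}$ \emph{level} $k$. A level with exactly one bead has type $\R$ if the bead is on the right, and type $\A$ if it is on the left. These levels correspond to the removable and the addable nodes of residue $i$. The \emph{signature} of $\lambda$ is the word formed by their types, read from the highest level down. We write $\lambda^-$ for the partition obtained by changing every $\R$ to $\A$, and $\lambda^+$ for the one obtained by changing every $\A$ to $\R$.

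\section{Specht modules}\label{S:Specht}

We use the Specht modules $S^\lambda$ of \cite{James}. If $\lambda$ is $p$-regular, then $S^\lambda$ has a simple self-dual head $D^\lambda$, and these heads are pairwise non-isomorphic. The Mullineux map $m$ is defined by $D^{m(\lambda)}\cong D^\lambda\otimes\sgn$. We have $S^{\lambda'}\cong(S^\lambda)^*\otimes\sgn$. Hence $\rl(S^{\lambda'})=\rl(S^\lambda)$, and the Specht modules labelled by $p$-restricted partitions have simple, pairwise non-isomorphic socles.

\subsection{Restriction and induction}

Let $L_n=\sum_{j<n}(j,n)\in\F\sym_n$. For an $\F\sym_n$-module $M$, let $EM$ be the generalised $i$-eigenspace of $L_n$, regarded as an $\F\sym_{n-1}$-module. The functor $E$ and its adjoint $F$ are exact.

The module $ES^\lambda$ has a filtration whose factors are the Specht modules obtained by changing one $\R$ to $\A$, each occurring once. Likewise, $FS^\lambda$ is filtered by those obtained by changing one $\A$ to $\R$ \cite[Sections 9 and 17]{James}. So if $\lambda$ has $r$ letters $\R$, then $E^{r+1}S^\lambda=0$, and $E^rS^\lambda$ is filtered by $r!$ copies of $S^{\lambda^-}$.

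We need one part of the modular branching rules \cite[Section 11.2]{Klesh}: if $D$ is simple and $E^{r+1}D=0$, then $E^rD$ is semisimple. The same holds for $F$.

\begin{lem}\label{L:mono}
If $E^{r+1}M=0$, then $\rl(E^rM)\le\rl(M)$, and similarly for $F$. In particular, $\rl(S^{\lambda^\pm})\le\rl(S^\lambda)$.
\end{lem}

\begin{proof}
By exactness, $E^{r+1}$ kills every composition factor of $M$. So $E^r$ takes the radical series of $M$ to a filtration with semisimple factors. The argument for $F$ is identical, and the last assertion follows from the filtrations above.
\end{proof}

\subsection{Flush runners}

Suppose that the left or the right runner of $\lambda$ is flush, with beads exactly at the levels below $h$. Call a hook \emph{crossing} if it lies on the other of these two runners, with its vacancy at a level below $h$ and its bead at a level at least $h$. Let $c$ be the number of ordinary crossing hooks.

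\begin{lem}\label{L:hooks}
In this situation, let $\nu$ be $\lambda^-$ or $\lambda^+$.
\begin{enumerate}
\item $w(\lambda)-w(\nu)$ is the number of crossing hooks.
\item $w^\circ(\nu)\ge w^\circ(\lambda)-c$.
\item If $\lambda$ is $p$-regular and $p$-restricted, then so is $\nu$.
\end{enumerate}
\end{lem}

\begin{proof}
Let $Z$ be the other runner. In $\nu$, one of the two runners, say $U$, is full below level $h$ and agrees with $Z$ from level $h$ upwards. The other, say $V$, agrees with $Z$ below level $h$ and is empty from level $h$ upwards. The remaining runners are unchanged. This gives a bijection, preserving the lengths $x-y$, from the hooks of $\nu$ to the non-crossing hooks of $\lambda$. Part (1) follows.

We claim that if a hook $(y,x)$ of $\nu$ has an exposed bead, then so does the corresponding hook of $\lambda$. Consider the interval $I=[x-p+1,x-1]$, which is vacant in $\nu$.

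If $x$ lies on neither $U$ nor $V$, then $I$ meets these runners in one whole level. So $I$ is vacant in $\lambda$ too.

If $x$ lay on $V$, its level would be below $h$, and $I$ would contain a bead of $U$. So this case does not occur.

If $x$ lies on $U$, then $y$ has level at least $h$, so $x$ has some level $k>h$. The $p-2$ positions between levels $k-1$ and $k$ are vacant in $\nu$, and hence in $\lambda$. The flush runner of $\lambda$ is vacant at both of these levels. Thus the bead of $Z$ at level $k$ is exposed, and the claim is proved.

Applying the claim to the conjugate partitions gives the same statement for covered vacancies. Hence ordinary non-crossing hooks remain ordinary, which gives (2). Part (3) follows by considering the hooks of length $p$.
\end{proof}

The next result improves Lemma \ref{L:mono} by the amount needed to offset the loss in Lemma \ref{L:hooks}(2).

\begin{prop}\label{P:step}
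Let $\lambda$ be $p$-restricted, and suppose that its left runner is flush, with beads exactly at the levels below $h$. Assume that
\begin{itemize}
\item[$(*)$] for every $k\le h-2$, the interval $[i+kp,\,i+(k+1)p]$ contains a bead which is not on the left runner.
\end{itemize}
Then $\rl(S^\lambda)\ge\rl(S^{\lambda^-})+c$, where $c$ is the number of ordinary crossing hooks.
\end{prop}

We postpone the proof to Section \ref{S:hom}, and deduce our first main result.

\begin{thm}\label{T:Specht}
Let $\lambda$ be $p$-regular and $p$-restricted. If $w(\lambda)<p$, or if $\lambda$ has fewer than $p$ non-zero parts, then
\[
\rl(S^\lambda)\ge w^\circ(\lambda)+1.
\]
\end{thm}

\begin{proof}
Call a flush runner with threshold $t$ \emph{low} if $y>t-p$ for every hook $(y,x)$. If $\lambda$ has fewer than $p$ parts, then all positions up to $-p$ are beads, and exactly $p-1$ beads lie above them. Some runner carries none of these $p-1$ beads. It is flush with threshold at most $0$, and is therefore low. So it suffices to prove the inequality in the following two cases:
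\begin{itemize}
\item[(a)] $w(\lambda)<p$;
\item[(b)] $\lambda$ has a low flush runner.
\end{itemize}
We use induction on $w=w(\lambda)$. There is nothing to prove if $w=0$, so let $w>0$.

In either case $\lambda$ has a flush runner. Choose one, which is low in case (b), and let $t$ be its threshold. Delete this runner, and label the remaining positions in order by the integers, giving $t+1$ the label $0$. We obtain a configuration $Y$ on $q=p-1$ runners, which has $w$ hooks.

For $s\in\mathbb Z$, insert into $Y$ a new position immediately below each position $s+kq$, and put a bead there if and only if $k<0$. Up to translation, the result is the display of a partition $\lambda(s)$ of weight $w$. We have $\lambda(0)=\lambda$, and $\lambda(s+1)$ is obtained from $\lambda(s)$ by interchanging the inserted runner with the runner on its right.

Call $s$ \emph{critical} if, on the runner of $s$ in $Y$, there are a vacancy below $s$ and a bead at or above $s$. This says that the two runners being interchanged carry a crossing hook. Since $w>0$, critical integers exist.

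If $s$ is not critical, then the signature of $\lambda(s)$ for these two runners does not contain both letters. So each of $\lambda(s)$ and $\lambda(s+1)$ is obtained from the other by one of the operations $\nu\mapsto\nu^\pm$. By Lemmas \ref{L:mono} and \ref{L:hooks}, they have the same value of $w^\circ$, their Specht modules have the same radical length, and if one is $p$-regular and $p$-restricted then so is the other.

Let $s_1$ be the least non-negative critical integer and $s_0$ the greatest negative one, whenever these exist. By the last paragraph, we may replace $\lambda$ by
\[
\nu=\lambda(s_1)\qquad\text{or by}\qquad \nu=\lambda(s_0+1)'.
\]
In both, the inserted runner is the left runner of a pair carrying a crossing hook. Condition $(*)$ fails for the first choice exactly when
\begin{itemize}
\item[(i)] there is $y\equiv s_1\pmod q$ with $y\le s_1-2q$ such that $y,y+1,\dots,y+q$ are vacancies of $Y$.
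\end{itemize}
It fails for the second choice exactly when
\begin{itemize}
\item[(ii)] there is $x\equiv s_0\pmod q$ with $x\ge s_0$ such that $x,x+1,\dots,x+q$ are beads of $Y$.
\end{itemize}
If (i) holds, then $s_1-q$ is critical, so $s_0$ exists and $s_0\ge s_1-q$. If (ii) holds, then $s_0+q$ is critical, so $s_1$ exists.

\emph{Case} (a). Suppose that no available choice of $\nu$ satisfies $(*)$. Then both $s_0$ and $s_1$ exist, and both (i) and (ii) hold. Since
\[
y+q\le s_1-q\le s_0\le x,
\]
the configuration $Y$ has $q+1$ consecutive vacancies below $q+1$ consecutive beads. Each of its $q$ runners then carries a hook, and the runner of $y$ carries at least two. This gives $w\ge q+1=p$, a contradiction. So we can choose $\nu$ satisfying $(*)$. Clearly $\nu^-$ satisfies (a).

\emph{Case} (b). The vacancy of every hook of $Y$ is at least $-q$, so there is no negative critical integer. Hence $s_1$ exists, (i) is false, and $\nu=\lambda(s_1)$ satisfies $(*)$. As $s_1$ is the least critical integer, the vacancy of every hook of $Y$ is at least $s_1-q$. In particular, $s_1-q$ is the only vacancy below $s_1$ on its runner. Let $u$ be the corresponding position in the display of $\nu$. Then the right runner of $\nu^-$ is flush with threshold $u$, and the vacancy of every hook of $\nu^-$ is at least $u-1$. Thus $\nu^-$ satisfies (b).

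In both cases, $\nu^-$ is $p$-regular and $p$-restricted and has weight less than $w$, by Lemma \ref{L:hooks}. Proposition \ref{P:step}, the induction hypothesis and Lemma \ref{L:hooks}(2) now give
\[
\rl(S^\nu)\ge\rl(S^{\nu^-})+c\ge w^\circ(\nu^-)+1+c\ge w^\circ(\nu)+1.\qedhere
\]
\end{proof}

\begin{eg}
The second hypothesis of the theorem allows non-Abelian defect groups. Let $\lambda_j=(p-2)(p-j)$ for $1\le j\le p-1$. Its first-column hook lengths are $(k-1)p+(p-1-k)$ for $1\le k\le p-1$. These are distinct modulo $p$, so $w(\lambda)=\binom{p-1}{2}$. The partition is admissible, and hence $\rl(S^\lambda)\ge\binom{p-1}{2}+1$.
\end{eg}

\section{Homomorphisms between Specht modules}\label{S:hom}

This section contains the proof of Proposition \ref{P:step}. We begin by showing that the homomorphisms constructed in \cite{EM} become invertible on applying the highest non-vanishing power of $E$. This gives control of their composites.

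\begin{lem}\label{L:CP}
Suppose that $\lambda$ has $r$ letters $\R$, and that $\mu$ is obtained by replacing two consecutive letters $\R\A$ of its signature with $\A\R$. Then there is a homomorphism $\theta\colon S^\lambda\to S^\mu$ such that $E^r\theta$ is an isomorphism.
\end{lem}

\begin{proof}
Let $\nu$ be obtained by replacing the two letters with $\R\R$, and let $n=|\nu|$. The restriction of $S^\nu$ to $\sym_{n-1}$ is filtered by the spans of the standard polytabloids having $n$ in the first $j$ rows, for $j=1,2,\dots$. The non-zero factors are the Specht modules obtained by removing a node \cite[Theorem 9.3]{James}. Over $\mathbb Q$ this restriction is multiplicity-free. So $L_n$ preserves the filtration, and acts on each factor as the content of the removed node. Since the terms are spanned by subsets of the standard basis, the same is true over $\mathbb Z$ and over $\F$.

Taking generalised $i$-eigenspaces, we obtain a filtration
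\[
0=M_0\subset M_1\subset\dots\subset M_{r+1}=ES^\nu,
\]
in which $M_j/M_{j-1}$ is the Specht module obtained by changing the $j$-th letter $\R$ of $\nu$ to $\A$. The endomorphism $z=L_n-i$ maps $M_j$ into $M_{j-1}$. For a suitable $j$, it therefore induces a homomorphism
\[
\theta\colon S^\lambda\cong M_{j+1}/M_j\longrightarrow M_j/M_{j-1}\cong S^\mu.
\]

Put $W=E^{r+1}S^\nu$ and $W_j=E^rM_j$. The degenerate affine Hecke algebra of rank $r+1$ acts on $W$ through the last $r+1$ letters. Its polynomial generators act as $L_{n-r},\dots,L_n$, each with the single eigenvalue $i$. By \cite[Section 4.3]{Klesh}, this algebra has a unique simple module with these eigenvalues, namely Kato's module, and all Jordan blocks of the last polynomial generator on it have size $r+1$. As $z^{r+1}=0$ on $W$, it follows that $W$ is an iterated extension of free $\F[z]/(z^{r+1})$-modules. Hence $W$ is free.

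Every factor $W_j/W_{j-1}$ has dimension $r!\dim S^{\nu^-}$, and $W_j\subseteq\ker z^j$. Comparing dimensions gives $W_j=\ker(z^j|_W)$. By freeness, $z$ induces isomorphisms $W_{j+1}/W_j\to W_j/W_{j-1}$ for $1\le j\le r$. One of these is $E^r\theta$.
\end{proof}

\begin{lem}\label{L:chain}
Let $\lambda=\lambda^0,\lambda^1,\dots,\lambda^b$ be partitions, each obtained from its predecessor by replacing consecutive letters $\R\A$ with $\A\R$. Suppose that $\lambda$ is $p$-restricted, and that $g$ of $\lambda^1,\dots,\lambda^b$ are $p$-restricted. Then
\[
\rl(S^\lambda)\ge\rl(S^{\lambda^-})+g.
\]
\end{lem}

\begin{proof}
Let $r$ be the number of letters $\R$, and let $\Theta\colon S^\lambda\to S^{\lambda^b}$ be the composite of the maps from Lemma \ref{L:CP}. The partitions $\lambda^j$ are distinct. So the partial composite between two successive $p$-restricted ones is a map between modules with non-isomorphic simple socles, and it kills the socle of its domain. There are $g$ such partial composites, whence $\Theta(\soc^gS^\lambda)=0$.

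As $E^r\Theta$ is an isomorphism, $E^r(\soc^gS^\lambda)=0$. Thus $N=S^\lambda/\soc^gS^\lambda$ satisfies $E^rN\cong E^rS^\lambda\ne0$ and $E^{r+1}N=0$. By Lemma \ref{L:mono},
\[
\rl(S^\lambda)-g=\rl(N)\ge\rl(E^rS^\lambda)\ge\rl(S^{\lambda^-}).\qedhere
\]
\end{proof}

It remains to find a sequence with enough $p$-restricted members. Number the letters of the signature from $1$. Call an index $j$ \emph{narrow} if the letters numbered $j$ and $j+1$ lie at consecutive levels, and the $p-2$ positions between these levels are vacant. This property is unaffected by rearranging the letters.

\begin{lem}\label{L:narrow}
Let $\lambda$ be $p$-restricted, and let $\pi$ be obtained by rearranging the letters of its signature. If $\pi$ is not $p$-restricted, then its letters numbered $j$ and $j+1$ are $\R\A$ for some narrow $j$.
\end{lem}

\begin{proof}
In $\pi$ there is an interval of $p$ vacancies below a bead. No such interval contains a whole level, for then it would also be vacant and lie below a bead in $\lambda$. So the interval is $[x,x+p-1]$, with $x$ on the right runner. If $x-1$ or $x+p$ were vacant, shifting the interval by one would give such an interval containing a whole level. Hence both are beads, which is the assertion.
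\end{proof}

\begin{proof}[Proof of Proposition \ref{P:step}]
The levels of type $\R$ are at least $h$, and those of type $\A$ are below $h$. So the signature is $\R^r\A^a$ for some $r,a\ge0$, and the crossing hooks correspond to the $ra$ pairs consisting of an $\R$ and an $\A$. By Lemma \ref{L:mono}, we may assume $ra>0$.

No index $j>r$ is narrow, by $(*)$. The index $r$ is not narrow, because $\lambda$ is $p$-restricted. If $j<r$ is narrow, then the bead belonging to the $j$-th letter is exposed. So if $d$ is the number of narrow indices, then $c\le a(r-d)$.

Move the first $\A$ past all the letters $\R$, one place at a time, then the second $\A$, and so on. The words produced while moving the $k$-th $\A$ are
\[
\A^{k-1}\,\R^{l}\,\A\,\R^{r-l}\,\A^{a-k}\qquad(l=r-1,r-2,\dots,0).
\]
In such a word, a factor $\R\A$ can begin only at index $k-1+l$ or at index $k+r$, and the latter is not narrow. By Lemma \ref{L:narrow}, at least $r-d$ of these $r$ words give $p$-restricted partitions, for each $k$. Lemma \ref{L:chain} therefore applies with $g\ge a(r-d)\ge c$.
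\end{proof}

\begin{rem}
A map in Lemma \ref{L:CP} can be injective when $\lambda$ is not $p$-restricted, as the inclusion $S^{(p)}\to S^{(p-1,1)}$ shows. This is why our argument does not count the hooks which are not ordinary. We do not know whether $w^\circ(\lambda)$ can be replaced by $w(\lambda)$ in Theorem \ref{T:Specht}.
\end{rem}

\section{Projective modules}\label{S:proj}

We pass from Specht modules to projective modules by means of the cellular structure of the group algebra.

\begin{lem}\label{L:double}
If $\lambda$ is $p$-regular, then the projective cover $P(D^\lambda)$ has radical length at least $2\rl(S^\lambda)-1$.
\end{lem}

\begin{proof}
Let $J$ be the radical of $\F\sym_n$, and let $\iota$ be the anti-automorphism which inverts group elements. Put $C=(S^\lambda)^*$. The Murphy basis gives two-sided ideals $I'\subset I$ such that $I/I'\cong C\otimes_\F C$ as a bimodule, where the right action on the second factor is through $\iota$ \cite[Chapters 2 and 3]{Mathas}.

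Let $k=\rl(C)-1$. Then $J^kC$ is non-zero, so it equals the simple socle $D^\lambda$ of $C$. The image of $J^kIJ^k$ in $I/I'$ is therefore $D^\lambda\otimes_\F D^\lambda$. Let $f$ be an idempotent with $\F\sym_nf\cong P(D^\lambda)$. Since $D^\lambda$ is self-dual, $\iota(f)D^\lambda\ne0$. Hence $J^kIJ^kf\ne0$, and so $J^{2k}f\ne0$.
\end{proof}

Next we count the admissible partitions. Fix a $p$-core, and let $N(w)$ be the number of partitions with this core and weight $w$.

\begin{lem}\label{L:count}
At most $(4w/p)N(w)$ of these partitions are not admissible.
\end{lem}

\begin{proof}
Taking $p$-quotients gives $\sum_wN(w)T^w=\prod_{j\ge1}(1-T^j)^{-p}$. Logarithmic differentiation then yields
\[
wN(w)=p\sum_{k=1}^w\sigma(k)N(w-k)\ge p\sum_{k=1}^wN(w-k),
\]
where $\sigma(k)$ is the sum of the divisors of $k$.

Suppose that some hook of $\lambda$ has an exposed bead, and let $x$ be the highest such bead. Move it to the nearest vacancy $x-kp$ below it on its runner. This gives a partition $\nu$ with the same core and weight $w-k$. In $\nu$, the position $x-p$ is a bead with $p$ vacancies immediately above it.

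The only higher bead of $\nu$ which can have this property is the top bead. Indeed, if another higher bead had it, then the next bead above that one would be exposed in $\lambda$ and would belong to a hook, contradicting the choice of $x$. So $\nu$ determines $x$ up to at most two possibilities, and $\nu$, $x$ and $k$ determine $\lambda$. The number of such $\lambda$ is therefore at most
\[
2\sum_{k=1}^wN(w-k)\le\frac{2w}{p}N(w).
\]
By conjugation, the same bound holds for the partitions in which some hook has a covered vacancy.
\end{proof}

We can now prove our second main result.

\begin{thm}\label{T:proj}
Let $B$ be a block of $\F\sym_n$ of weight $w<p$, and let $D^\lambda$ be a simple $B$-module. If $\lambda$ or $m(\lambda)$ is admissible, then
\[
\rl(P(D^\lambda))\ge2w+1.
\]
In particular, this inequality holds for a proportion at least $1-4w/p$ of the simple $B$-modules.
\end{thm}

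\begin{proof}
Tensoring with $\sgn$ preserves weights and radical lengths, so we may assume that $\lambda$ is admissible. The inequality then follows from Theorem \ref{T:Specht} and Lemma \ref{L:double}. By Lemma \ref{L:count}, there are at least $(1-4w/p)N(w)$ admissible partitions in $B$. All of them are $p$-regular, and $B$ has at most $N(w)$ simple modules.
\end{proof}

We end by showing that these bounds are attained. Let $d_{\lambda\mu}(v)$ be the $v$-decomposition numbers of the Fock space of $U_v(\widehat{\mathfrak{sl}}_p)$. James's conjecture for $B$ is the statement that $[S^\lambda:D^\mu]=d_{\lambda\mu}(1)$ for all partitions $\lambda,\mu$ in $B$ with $\mu$ $p$-regular.

\begin{cor}
Suppose that James's conjecture holds for a block $B$ of weight $w<p$, and let $\lambda$ be a $p$-regular partition in $B$. If $\lambda$ or $m(\lambda)$ is admissible, then $\rl(P(D^\lambda))=2w+1$. If $\lambda$ is admissible, then $\rl(S^\lambda)=w+1$.
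\end{cor}

\begin{proof}
The upper bound is a standard consequence of the grading on $B$. By \cite{BK}, the graded decomposition matrix of $B$ is the product of $(d_{\nu\mu}(v))$ with a unitriangular matrix over $\mathbb N_0[v,v^{-1}]$. By hypothesis the second matrix is the identity at $v=1$, so it is the identity. The graded Cartan invariants of $B$ are then $\sum_\nu d_{\nu\mu}(v)d_{\nu\mu^*}(v)$, for $p$-regular $\mu,\mu^*$ \cite{HM}.

Now $d_{\mu\mu}(v)=1$, while for $\nu\ne\mu$ the polynomial $d_{\nu\mu}(v)$ is divisible by $v$ and has degree at most $w$ \cite[Theorem 6.8 and Corollary 7.7]{LLT}. So the basic algebra of $B$ is graded in degrees $0,\dots,2w$, with semisimple degree zero part. Hence every projective $B$-module has radical length at most $2w+1$. The assertions follow from Theorems \ref{T:Specht} and \ref{T:proj} and Lemma \ref{L:double}.
\end{proof}

\end{document}
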